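\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bA}{{\bf A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Lalg}{L_{alg}G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Contracting the Tits building of a loop group by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kitchloo and Morava that the
topological Tits building of a loop group is equivariantly contractible.
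For smooth loops the building is an affine space of connections. For
polynomial loops it is a nonconvex set of connections, and we carry out the
contraction in the convex set of loops of positive definite matrices. No
Bruhat decomposition or Kac-Moody theory is used, and the conjugacy theorem
for compact subgroups comes out as a corollary.
\end{abstract}

\maketitle

\begin{center}
{\bf Introduction}
\end{center}

\noindent
If a compact group acts affinely on a vector space, then averaging gives a
fixed point, and straight lines contract the fixed-point set onto it. This
note reduces the equivariant contractibility of the topological Tits building
to that observation. \bigskip

\noindent
Let $G$ be a compact, simple, simply-connected Lie group. The main theorem of
Kitchloo and Morava \cite[Theorem 7.5]{KM} says that every compact subgroup of
the polynomial loop group of $G$, extended by rotations, has a contractible
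fixed-point set in the building. They deduce the same statement for smooth
loops \cite[Theorems 2.2 and 7.7]{KM}. The nonequivariant result is due to
Quillen and Mitchell \cite{Mi}. \bigskip

\noindent
The argument of \cite{KM} identifies the building with an affine space of
connections. For smooth loops this is correct, and we recall it with no claim
of novelty (cf.\ \cite[\S 4.3]{PS}). For polynomial loops, however, the
connections which occur do {\bf not} form a convex set (Example \ref{ex}), so
that argument does not apply. The simplest complete proof we know in this case
is a later one of Kitchloo \cite[\S 3]{Ki}, which has the advantage of covering
all Kac-Moody groups. It starts from a theorem of Kac and Peterson on the
conjugacy of compact subgroups. It then identifies the unitary flag space with
the complex one, filters it by generalized Bruhat cells, and collapses the
strata using the combinatorics of double cosets in the Weyl group. \bigskip

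\noindent
The proof below needs none of this. A point of the polynomial building is a
connection whose parallel transport $g$ is an entire function of exponential
type. We record it by the loop of positive matrices
\[
t \mapsto g(t+i\tau)\,g(t+i\tau)^* \;,
\]
and we take averages and straight lines among {\bf all} loops of positive
matrices. The factorization theorem of Wiener and Masani \cite{WM} turns the
results back into connections, which lie close to the building when $\tau$ is
large. Apart from basic complex analysis and homotopy theory, we quote only
textbook facts about compact Lie groups and semialgebraic sets. \bigskip

\noindent
In \S 1 we state the theorem and dispose of the smooth case. In \S 2 we prove
the polynomial case, using a map which is constructed in \S 3. An appendix
contains the short classical proof of the factorization theorem. \bigskip

\noindent
The passage from positive loops to connections is a form of the Dirichlet
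problem for flat Hermitian metrics on an annulus, studied by Coifman and Semmes
\cite{CS}, Donaldson \cite{Do} and Wu \cite{Wu}. The device of working on a
strip and reading off the monodromy appears in \cite[\S 5]{Wu}, and the paths of
exponential type are the polynomial paths of \cite{Mi,St}. What seems to be new
is the use of this Dirichlet problem, on ever wider annuli, to contract the
building. \bigskip

\section{The building as a space of connections}

\noindent
Fix an embedding $G \subset SU(N)$, and let $\fg$ be the Lie algebra. The
complexification $G_\C = G\exp(i\fg)$ lies in $SL_N(\C)$. Norms of matrices
are operator norms. We write $S^1 = \T = \R/\Z$ and $z = e^{2\pi it}$.
\bigskip

\noindent
Let $LG$ be the group of smooth loops, with the $C^\infty$ topology. Let
$L_m \subset LG$ be the compact set of loops whose entries are combinations of
$z^{-m},\dots,z^m$. The polynomial loop group $\Lalg = \bigcup L_m$ has its
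usual direct limit topology. A loop $f \in L_m$ extends to a periodic entire
function $\C \to G_\C$. Unitarity on $\R$ and the maximum principle give
\begin{equation}\label{poly}
f(\bar w)^* = f(w)^{-1} \;, \qquad \|f(w)^{\pm 1}\| \leq e^{2\pi m|\im w|} \;.
\end{equation}

\noindent
Choose a maximal torus $T$, with simple roots $\alpha_1,\dots,\alpha_n$ and
highest root $\alpha_0$, normalized so that $e^\xi$ acts on a root space by
$e^{2\pi i\alpha(\xi)}$. Let $\varphi_j : SU(2) \to G$ be the homomorphism
attached to $\alpha_j$. For $j>0$ let $G_j$ be its image, regarded as a group
of constant loops, and let $G_0$ be the group of loops
\[
t \mapsto \varphi_0 \begin{pmatrix} u_{11} & u_{12}z \\ u_{21}z^{-1} & u_{22}
\end{pmatrix} \;, \qquad u \in SU(2) \;.
\]
For a proper subset $I$ of $\{0,\dots,n\}$, let $H_I \subset \Lalg$ be the
group generated by $T$ and the $G_j$ with $j \in I$.

\begin{defn}
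{\it For $\Lambda = LG$ or $\Lalg$, the {\bf topological Tits building} is the
$\T\tilde\times\Lambda$-space
\[
\bA(\Lambda) = {\rm hocolim}_I \; \Lambda/H_I \;,
\]
where $\T$ acts by rotating loops.}
\end{defn}

\begin{thm}\label{main}
Let $\Lambda$ be $LG$ or $\Lalg$. For every compact subgroup $K$ of
$\T\tilde\times\Lambda$, the space $\bA(\Lambda)^K$ is contractible.
\end{thm}

\noindent
The alcove is the simplex
\[
\Delta = \{ \xi \in {\rm Lie}(T) \;|\; \alpha_1(\xi) \geq 0, \dots,
\alpha_n(\xi) \geq 0, \; \alpha_0(\xi) \leq 1 \} \;.
\]
Let $I(\xi)$ be the set of indices for which equality holds at $\xi$. The nerve
of the poset of proper subsets $I$ is the barycentric subdivision of $\Delta$,
so $\bA(\Lambda)$ is the quotient of $\Lambda \times \Delta$ by the relations
$(f,\xi) \sim (fh,\xi)$ for $h \in H_{I(\xi)}$. We use two classical facts about
the simply-connected group $G$ \cite[\S 5]{Bo}: \medskip

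\noindent {\bf 1.} Each element of $G$ is conjugate to $e^\xi$ for exactly one
$\xi \in \Delta$. \medskip

\noindent {\bf 2.} For $\xi \in \Delta$, the centralizer of $e^\xi$ is generated
by $T$ and the groups $\varphi_j(SU(2))$ with $j \in I(\xi)$. \bigskip

\noindent
Let $\cA = C^\infty(S^1,\fg)$ be the space of connections on the circle. Loops
$f$ and rotations $x$ act on it affinely, by
\[
f \cdot A = fAf^{-1} + f'f^{-1} \;, \qquad (x \cdot A)(t) = A(t+x) \;.
\]
The {\bf transport} $g_A : \R \to G$ is the solution of $g' = Ag$ with
$g(0)=1$. Transports are exactly the smooth paths in $G$ with $g(0)=1$ and
$g(t+1) = g(t)g(1)$. Regarding $\xi \in \Delta$ as a constant connection, we have
\begin{equation}\label{gauge}
f \cdot \xi = A \quad \Longleftrightarrow \quad f(t) = g_A(t)\,f(0)\,e^{-t\xi} \;.
\end{equation}

\begin{prop}\label{model}
The map $(f,\xi) \mapsto f \cdot \xi$ induces an equivariant homeomorphism
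$\bA(LG) \cong \cA$. It identifies $\bA(\Lalg)$ with the direct limit $X$ of the
compact sets
\[
X_m = L_m \cdot \Delta \subset \cA \;.
\]
\end{prop}

\begin{proof}
Given $A$, write $g_A(1) = ue^\xi u^{-1}$ with $u \in G$ and $\xi \in \Delta$.
Then $f(t) = g_A(t)ue^{-t\xi}$ is periodic, and $f \cdot \xi = A$. So the map is
onto $\cA$. \medskip

\noindent
If $f \cdot \xi = \xi_1$ with $\xi,\xi_1 \in \Delta$, then (\ref{gauge}) at $t=1$
shows that $f(0)$ conjugates $e^\xi$ to $e^{\xi_1}$, so $\xi_1 = \xi$. The
stabilizer of $\xi$ therefore consists of the loops $e^{t\xi}ue^{-t\xi}$ with $u$
centralizing $e^\xi$. By fact 2 this group is $H_{I(\xi)}$. Thus the induced map
is injective on both buildings. It is equivariant because rotations fix $\Delta$.
\medskip

\noindent
Suppose that a sequence $f_j \cdot \xi_j$ converges in $\cA$. Pass to a
subsequence along which $f_j(0)$ and $\xi_j$ converge. Then $f_j$ converges in
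$LG$, by (\ref{gauge}). Hence $LG \times \Delta \to \cA$ is closed, and so is a
quotient map. Finally, each $L_m \times \Delta \to X_m$ is a quotient map, by
compactness, and we pass to the direct limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for smooth loops]
The set $\cA^K$ is an affine subspace of $\cA$, and it contains the Haar average
$\int_K k \cdot 0 \; dk$.
\end{proof}

\section{A difficulty \& its remedy}

\noindent
The points of $X$ can be recognized by the growth of their transports. For $c>0$
and $0 < \tau \leq \infty$, let $B(c,\tau)$ be the set of $A \in \cA$ such that
$g_A$ extends holomorphically to the strip $\Sigma_\tau = \{|\im w| < \tau\}$,
with
\[
\|g_A(w)\| \leq e^{c|\im w|} \;.
\]
Put $d = \max_{\xi \in \Delta} \|\xi\|$, so that $\|e^{w\xi}\| \leq e^{d|\im w|}$
for $\xi \in \Delta$. By (\ref{poly}) and (\ref{gauge}), $X_m$ is contained in
$B(2\pi m + d,\infty)$. There is a converse:

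\begin{lem}\label{montel}
If $2\pi m \geq c+d$, then $B(c,\infty) \subset X_m$. Moreover, every
neighborhood of $X_m$ in $\cA$ contains $B(c,\tau)$ for all large $\tau$.
\end{lem}

\begin{proof}
Write $A \in B(c,\infty)$ as $f \cdot \xi$. By (\ref{gauge}), $f$ is entire and
periodic, with $\|f(w)\| \leq e^{2\pi m|\im w|}$. Cauchy's estimates show that
its Fourier coefficients vanish outside $[-m,m]$, so $A \in X_m$. \medskip

\noindent
Now let $A_j \in B(c,\tau_j)$ with $\tau_j \to \infty$. By Montel's theorem, a
subsequence of the transports converges locally uniformly on $\C$, and hence with
all derivatives. The limit is the transport of some $A \in B(c,\infty) \subset
X_m$, and $A_j \to A$ along the subsequence. So the $A_j$ cannot all avoid a
neighborhood of $X_m$.
\end{proof}

\begin{ex}\label{ex}
The set $X$ is not convex. In a copy of $\mathfrak{su}(2)$ in $\fg$, choose
orthogonal nonzero vectors $\eta$ and $\zeta$ such that ${\rm Ad}(e^{t\eta})$
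rotates $\zeta$ through the angle $2\pi t$. The connections
$A_\pm(t) = {\rm Ad}(e^{\pm t\eta})\zeta$ have transports
$e^{\pm t\eta}e^{t(\zeta \mp \eta)}$, so they lie in $X$ by the lemma. Their
midpoint $\cos(2\pi t)\,\zeta$ is a polynomial connection. Its transport
$\exp(\sin(2\pi w)\,\zeta/2\pi)$ grows doubly exponentially on the imaginary
axis, so it is not in $X$.
\end{ex}

\noindent
We therefore draw our straight lines elsewhere. Let $\cP$ be the convex set of
continuous maps from $S^1$ to the positive definite $N \times N$ matrices, with
the uniform topology. Let $\cP(R)$ be the convex subset where
$R^{-1} \leq b(t) \leq R$ for all $t$. For each finite $\tau>0$, the group
$\T\tilde\times\Lalg$ acts {\bf linearly} on $\cP$, by
\[
(f \cdot b)(t) = f(t+i\tau)\,b(t)\,f(t+i\tau)^* \;, \qquad
(x \cdot b)(t) = b(t+x) \;.
\]
Define $\Phi_\tau : X \to \cP$ by $\Phi_\tau(A)(t) = g_A(t+i\tau)\,g_A(t+i\tau)^*$.
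By (\ref{gauge}),
\begin{equation}\label{phi}
\Phi_\tau(f \cdot \xi) = f \cdot e^{2i\tau\xi} \;.
\end{equation}
This shows that $\Phi_\tau$ does take values in $\cP$, and that it is continuous
and equivariant. The way back is given by the next result, which we prove in
\S 3.

\begin{prop}\label{back}
For each $\tau>0$ there is a continuous $\T\tilde\times\Lalg$-equivariant map
$\Psi_\tau : \cP \to \cA$ such that $\Psi_\tau\Phi_\tau(A) = A$ for $A \in X$, and
\[
\Psi_\tau\big(\cP(e^{2c\tau})\big) \subset B(3Nc,\tau) \qquad \text{whenever }
e^{2c\tau} \geq N \;.
\]
\end{prop}

\noindent
The point is that the constant $3Nc$ does not depend on $\tau$.

\begin{proof}[Proof of Theorem \ref{main} for polynomial loops]
A compact matrix group is a real algebraic set, hence so is $L_m$. The
coefficients of $f \cdot \xi = f\xi f^* + f'f^*$ are polynomials in those of $f$
and $\xi$, and $\cA^K$ is an affine subspace. So $X_m^K := X_m \cap \cA^K$ is a
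compact semialgebraic set of connections of degree at most $2m$. Compact
semialgebraic pairs can be triangulated \cite[Theorem 9.2.1]{BCR}. It follows that
$X_m^K$ is a neighborhood retract of the metrizable space $\cA^K$. It also follows
that the inclusions $X_m^K \subset X_{m+1}^K$ are cofibrations, so that their
direct limit $X^K$ has the homotopy type of a CW complex. It thus suffices to
show, for each large $\ell$, that some $X_m^K$ with $m \geq \ell$ is nonempty and
that $X_\ell^K \to X_m^K$ is nullhomotopic. \medskip

\noindent
Since $K$ is compact, it lies in $\T \times L_\ell$ for all large $\ell$. Fix such
an $\ell$, put $c = 2\pi\ell + d$, and choose $m$ with $2\pi m \geq 3Nc + d$. Let
$r : U \to X_m^K$ be a retraction, with $U$ open in $\cA^K$. Apply Lemma
\ref{montel} to the open set $U \cup (\cA \setminus \cA^K)$, to find $\tau$ with
$e^{2c\tau} \geq N$ and
\[
B(3Nc,\tau) \cap \cA^K \subset U \;.
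\]
By (\ref{poly}) and (\ref{phi}), the convex set $\cP(e^{2c\tau})$ contains
$\Phi_\tau(X_\ell)$. It also contains the $K$-orbit of the constant loop $1$, and
hence the $K$-fixed loop
\[
b_0 = \int_K k \cdot 1 \; dk \;.
\]
By Proposition \ref{back}, $\Psi_\tau$ maps the $K$-fixed points of
$\cP(e^{2c\tau})$ into $U$. So $r\Psi_\tau(b_0)$ is a point of $X_m^K$, and
\[
(A,s) \mapsto r\,\Psi_\tau\big((1-s)\,\Phi_\tau(A) + s\,b_0\big) \;, \qquad
A \in X_\ell^K, \quad 0 \leq s \leq 1 \;,
\]
is a homotopy in $X_m^K$ from the inclusion to the constant map at that point.
\end{proof}

\noindent
The stabilizer of $\xi \in \Delta$ is $\T\tilde\times H_{I(\xi)}$. So the existence
of a fixed point gives, for loop groups, the theorem of Kac and Peterson from which
the proof in \cite{Ki} starts:

\begin{cor}
Every compact subgroup of $\T\tilde\times\Lalg$ is conjugate to a subgroup of some
$\T\tilde\times H_I$.
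\end{cor}

\begin{remark}
Theorem \ref{main} also holds for the central extension of the loop group, since
the central circle acts trivially on the building. If $G$ is simply connected but
not simple, the same proof works with the building indexed by the faces of the
alcove, which is then a product of simplices.
\end{remark}

\section{From positive loops back to connections}

\noindent
We first move a positive matrix into the closed set
\[
S = \exp(i\fg) = \{ aa^* \;|\; a \in G_\C \} \;,
\]
by a minimization of the kind familiar from Cartan and from Kempf and Ness
\cite{KN}.

\begin{lem}\label{proj}
There is a continuous retraction $p$ of the positive definite matrices onto $S$,
with $p(aba^*) = a\,p(b)\,a^*$ for $a \in G_\C$. If $R \geq N$ and
$R^{-1} \leq b \leq R$, then $R^{-3N} \leq p(b) \leq R^{3N}$.
\end{lem}

\begin{proof}
Let $p(b)$ be the point $h \in S$ which minimizes $\tr(bh^{-1})$. With $R$ as in the
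statement, any $h \in S$ which does at least as well as $1$ satisfies
\[
R^{-1}\|h^{-1}\| \leq \tr(bh^{-1}) \leq \tr b \leq R^2 \;.
\]
Since $\det h = 1$, this gives $R^{-3N} \leq h \leq R^{3N}$. So a minimum exists,
and it obeys the bound. Two distinct points of $S$ can be written as $aa^*$ and
$ae^\eta a^*$, with $a \in G_\C$ and $0 \neq \eta \in i\fg$. Along the path
$ae^{s\eta}a^*$ our function has the form $\sum \beta_j e^{-s\lambda_j}$, where the
$\beta_j$ are positive and the $\lambda_j$ are the eigenvalues of $\eta$. This is
strictly convex, so the minimum is unique. Uniqueness gives equivariance and,
together with the bound, continuity. Finally $p(1)=1$ by the inequality of
arithmetic and geometric means, so $p$ is the identity on $S$.
\end{proof}

\noindent
Boundary values of bounded holomorphic functions on $\Sigma_\tau$ are nontangential
limits, defined almost everywhere. A bounded harmonic function is determined by its
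boundary values, so: \medskip

\noindent
$(*)$ {\it If a bounded holomorphic function and a bounded antiholomorphic function
have the same boundary values, then both are constant.} \medskip

\noindent
Let $W$ be a measurable function from $\partial\Sigma_\tau$ to the positive definite
matrices, with $W$ and $W^{-1}$ bounded. A {\bf factor} of $W$ is a holomorphic map
$g : \Sigma_\tau \to GL_N(\C)$, with $g$ and $g^{-1}$ bounded, such that $gg^* = W$
on the boundary. The following theorem of Wiener and Masani \cite{WM} is proved in
the appendix.

\begin{thm}\label{wm}
Factors of $W$ exist, and any two differ by a constant unitary matrix on the right.
The unique factor with $g(0)$ positive definite depends continuously on $W$, for
uniform convergence of $W$ and locally uniform convergence of $g$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{back}]
Given $b \in \cP$, define $W_b : \partial\Sigma_\tau \to S$ by
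\[
W_b(t \pm i\tau) = p(b(t))^{\pm 1} \;.
\]
Let $g$ be the factor of $W_b$ with $g(0)$ positive definite, and put
\[
\Psi_\tau(b) = g'g^{-1}|_\R \;.
\]
Any other factor gives the same result. \medskip

\noindent {\bf 1.} {\it The path $g|_\R$ is a transport.} The function
$(g(\bar w)^*)^{-1}$ is also a factor of $W_b$, positive definite at $0$, so it
equals $g$. Hence $g$ is unitary on $\R$, and $g(0)=1$. The function $g(w+1)$ is a
factor too, so $g(w+1) = g(w)g(1)$. \medskip

\noindent
It remains to see that $g(\R) \subset G$. Like every closed subgroup of $U(N)$, the
group $G$ is the stabilizer of a vector $v$ in some finite-dimensional unitary
representation $\rho$ of $U(N)$ \cite[Ch.\ III \S 4]{BD}. Extend $\rho$
holomorphically to $GL_N(\C)$. Then $\rho(a^*) = \rho(a)^*$, and $S$ fixes $v$. On
the boundary $gg^*$ lies in $S$, so there
\[
\rho(g)^{-1}v = \rho(g)^*v \;.
\]
By $(*)$, $\rho(g)^{-1}v$ is constant, and its value at $0$ is $v$. Thus
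$g(\R) \subset G$. We conclude that $\Psi_\tau(b)$ lies in $\cA$ and has transport
$g$. It depends continuously on $b$, by Lemma \ref{proj} and Theorem \ref{wm}.
\medskip

\noindent {\bf 2.} {\it Equivariance.} If $f \in \Lalg$, then $fg$ is a factor of
$W_{f \cdot b}$, by (\ref{poly}) and the equivariance of $p$. Similarly $g(w+x)$ is
a factor of $W_{x \cdot b}$. So $\Psi_\tau$ is equivariant. For $\xi \in \Delta$ and
the constant loop $b = e^{2i\tau\xi}$, the function $e^{w\xi}$ is a factor of $W_b$,
so $\Psi_\tau(b) = \xi$. By (\ref{phi}), it follows that $\Psi_\tau\Phi_\tau(A) = A$
for all $A \in X$. \medskip

\noindent {\bf 3.} {\it Growth.} Let $b \in \cP(e^{2c\tau})$ with
$e^{2c\tau} \geq N$. By Lemma \ref{proj}, $\|g\| \leq e^{3Nc\tau}$ on the boundary,
while $\|g\| = 1$ on $\R$. The maximum principle, applied to the bounded functions
$e^{\pm 3iNcw}g(w)$ on the upper and lower halves of the strip, gives
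$\|g(w)\| \leq e^{3Nc|\im w|}$.
\end{proof}

\section{Appendix: Factorization on a strip}

\noindent
Here is the standard Toeplitz operator proof of Theorem \ref{wm}, in essentially the
form found in \cite{QT}. A conformal map fixing $0$ lets us replace the strip by the
unit disc.

\begin{proof}
If $g_1$ and $g_2$ are factors and $k = g_1^{-1}g_2$, then $k^{-1} = k^*$ on the
boundary. By $(*)$, $k$ is a constant unitary matrix. By polar decomposition, at most
one factor is positive definite at $0$. \medskip

\noindent
Let $H^2$ be the Hardy space of $N \times N$ matrix functions, and $P_+$ the
orthogonal projection of $L^2$ onto it. The operator $u \mapsto P_+(W^{-1}u)$ on
$H^2$ is positive and bounded below, and it depends continuously on $W$ in norm. So
there is a unique $u \in H^2$ with
\[
P_+(W^{-1}u) = 1 \;,
\]
and $u$ depends continuously on $W$. The equation says that $u^*W^{-1}$ is the
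boundary function of some $y \in H^2$ with $y(0)=1$. The product $yu \in H^1$ has the
Hermitian boundary values $u^*W^{-1}u$, so it is constant:
\[
yu = u(0) \text{ in the disc}, \qquad u^*W^{-1}u = u(0) \text{ on the circle}.
\]
In particular $u$ and $y$ are bounded, and $u(0) \geq 0$. If $u(0)x = 0$ for a vector
$x$, then $ux = 0$, and so $x = P_+(W^{-1}ux) = 0$. Hence $u(0)$ is positive definite.
Now $g = u\,u(0)^{-1/2}$ is bounded and has the bounded inverse $u(0)^{-1/2}y$. On the
circle $g^*W^{-1}g = 1$, which is to say $gg^* = W$. Finally, $g(0) = u(0)^{1/2}$, and
$g$ depends continuously on $W$ because $u$ does.
\end{proof}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\it Real algebraic geometry},
Springer (1998).

\bibitem{Bo} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitre IX, Masson
(1982).

\bibitem{BD} T.~Br\"ocker, T.~tom Dieck, {\it Representations of compact Lie groups},
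Springer (1985).

\bibitem{CS} R.~Coifman, S.~Semmes, Interpolation of Banach spaces, Perron processes,
and Yang-Mills, Amer. J. Math. 115 (1993) 243--278.

\bibitem{Do} S.~Donaldson, Boundary value problems for Yang-Mills fields, J. Geom.
Phys. 8 (1992) 89--122.

\bibitem{KN} G.~Kempf, L.~Ness, The length of vectors in representation spaces, in
{\it Algebraic geometry}, Lecture Notes in Math. 732, Springer (1979) 233--243.

\bibitem{Ki} N.~Kitchloo, Dominant K-theory and integrable highest weight
representations of Kac-Moody groups, Adv. Math. 221 (2009) 1191--1226;
arXiv:0710.0167.

\bibitem{KM} N.~Kitchloo, J.~Morava, Thom prospectra for loopgroup representations,
arXiv:math/0404541.

\bibitem{Mi} S.~Mitchell, Quillen's theorem on buildings and the loops on a symmetric
space, Enseign. Math. 34 (1988) 123--166.

\bibitem{PS} A.~Pressley, G.~Segal, {\it Loop groups}, Oxford University Press (1986).

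\bibitem{QT} X.~Qin, Y.~Tian, Chern holomorphic sectional curvature: canonical
ampleness, rigidity, and flatness counterexamples, arXiv:2609.25762.

\bibitem{St} A.~Stacey, The geometry of the loop space and a construction of a Dirac
operator, arXiv:math/0505077.

\bibitem{WM} N.~Wiener, P.~Masani, The prediction theory of multivariate stochastic
processes I, Acta Math. 98 (1957) 111--150.

\bibitem{Wu} K.-R.~Wu, A Dirichlet problem in noncommutative potential theory,
arXiv:1804.05278.

\end{thebibliography}

\end{document}
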